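\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\be}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Hzero}{\widehat{\mathfrak{H}^{0}}}
\newcommand{\Hone}{\widehat{\mathfrak{H}^{1}}}

\begin{document}

\title[A commutator proof of the derivation relations]
{A commutator proof of the derivation relations for multiple harmonic $q$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Takeyama's derivation relations for multiple
harmonic $q$-series by showing that the derivations act as commutators
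with power series in a single stochastic matrix.
The same operator yields his Ohno-type relations at a root of unity,
with no restriction on the order of the root.
\end{abstract}
\maketitle

\section{Introduction}

In this article we give a direct proof of the derivation relations for
multiple harmonic $q$-series, which are due to Takeyama \cite{T}.
The method also covers his Ohno-type relations for finite multiple
harmonic $q$-series at a root of unity.

The multiple zeta values (MZVs) are the real numbers
\begin{align*}
\zeta(k_{1},\ldots,k_{r})=\sum_{m_{1}>\cdots>m_{r}\ge 1}
m_{1}^{-k_{1}}\cdots m_{r}^{-k_{r}},
\end{align*}
where the $k_{j}$ are positive integers and $k_{1}\ge 2$.
Sending the word $x^{k_{1}-1}y\cdots x^{k_{r}-1}y$ to this number gives a
linear map on $x\,\mathbb{Q}\langle x,y\rangle\,y$.
Ihara, Kaneko and Zagier \cite{IKZ} showed that it annihilates the image of
this space under each of the derivations given by
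\begin{align}
\tilde{\partial}_{n}(x)=-\tilde{\partial}_{n}(y)=x(x+y)^{n-1}y
\qquad (n\ge 1).
\label{eq:IKZ}
\end{align}
The case $n=1$ goes back to Hoffman \cite{Hoffman}.
Bradley \cite{Bradley} obtained the same relations for the $q$-analogue
known as the Bradley--Zhao model.
Takeyama \cite{T} then defined derivations $\partial_{n}$ on a larger algebra
$\Hzero$, whose evaluation map $Z_{q}$ covers the other usual $q$-analogues as
well, and proved that $Z_{q}(\partial_{n}(w))=0$ for all $w\in\Hzero$.

The earlier proofs for general $n$ that we know first establish another family
of relations, and then extract the derivation relations from it.
In \cite{T}, following \cite{IKZ}, this family is the double shuffle relations,
and the extraction requires the exponentials of three sequences of derivations.
Bradley starts from the $q$-analogue of Ohno's relation \cite{Ohno}.
Seki and Yamamoto \cite{SY1} found a very short proof of that relation by
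connected sums (see also Brindle \cite{Brindle}), and this gives the quickest
earlier route to Bradley's theorem known to us.
It must still be followed by the identity of \cite{IKZ} which expresses
$\exp(\sum_{n}\tilde{\partial}_{n}/n)$ through Ohno's operator and the duality,
and a further step is needed to reach all of $\Hzero$.
For MZVs one may also start from Kawashima's relations \cite{Kawashima},
as is done in \cite{Tanaka, HMO}.

Our proof has no intermediate family of relations.
As in \cite{T}, we let $w$ act on power series in $t$, so that $Z_{q}(w)$ is the
value at $t=1$ of the image of the constant function $\one$.
We then consider the operator
\begin{align*}
(Vf)(t)=tf(t)+(1-t)f(qt).
\end{align*}
It fixes $\one$ and does not change the value at $t=1$.
Hence $[G,w]\one$ vanishes at $t=1$ whenever $G$ is a convergent power series
in $V$.
The new point is that $\partial_{n}(w)$ is such a commutator.
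This follows from a one-line induction and the binomial series.
We use no stuffle or shuffle product, no duality and no exponential of a
derivation.
The closest earlier argument is that of \cite{SY1}, where a connector is moved
through a word one letter at a time, as our operator $G$ is.
That argument also gives the duality, which we do not treat.

The second main result of \cite{T} concerns the finite sums
$z_{n}(\bk;\zeta_{n})$ of Bachmann, Takeyama and Tasaka \cite{BTT}.
It lifts Oyama's Ohno-type relations \cite{Oyama} for finite and symmetric MZVs.
Related identities have been proved with connected sums by Seki and Yamamoto
\cite{SY2} and by Maesaka \cite{Maesaka}.
We deduce Takeyama's result from the same lemma as the derivation relations,
and find that his lower bound on $n$ is unnecessary.

Section \ref{sec:setup} fixes the notation and introduces $V$.
The derivation relations are proved in Section \ref{sec:derivation}, and the
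Ohno-type relations in Section \ref{sec:Ohno}.
None of the proofs relies on a result from the works cited above.

\section{Multiple harmonic $q$-series and a $q$-difference operator}
\label{sec:setup}

\subsection{Preliminaries}

We use the notation of \cite{T}.
An \textit{index} is a finite sequence $\bk=(k_{1},\ldots,k_{r})$ in
$\widehat{\mathbb{N}}=\{\overline{1},1,2,\ldots\}$, where $\overline{1}$ is an
additional symbol.
Put $[m]=(1-q^{m})/(1-q)$ and
\begin{align*}
F_{\overline{1}}(m)=\frac{q^{m}}{[m]},\qquad
F_{k}(m)=\frac{q^{(k-1)m}}{[m]^{k}}\quad(k\ge 1).
\end{align*}
For $q\in\mathbb{C}$ with $|q|<1$ and a non-empty index with $k_{1}\neq 1$,
the \textit{multiple harmonic $q$-series} is
\begin{align*}
\zeta_{q}(\bk)=\sum_{m_{1}>\cdots>m_{r}\ge 1}
F_{k_{1}}(m_{1})\cdots F_{k_{r}}(m_{r}).
\end{align*}
Uniformly on $|q|\le\rho<1$, the terms with $m_{1}=m$ contribute
$O(m^{r-1}\rho^{m})$ in absolute value.
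Thus the series converges absolutely and is holomorphic in $|q|<1$.

Let $\mathcal{C}=\mathbb{Q}[\hbar,\hbar^{-1}]$, and let
$\mathfrak{H}=\mathcal{C}\langle a,b\rangle$ be the free algebra on two letters.
On complex vector spaces $\hbar$ always acts as $1-q$.
Write
\begin{align*}
e_{\overline{1}}=ab,\qquad e_{k}=a^{k-1}(a+\hbar)b\quad(k\ge 1),\qquad
e_{\bk}=e_{k_{1}}\cdots e_{k_{r}}.
\end{align*}
Let $\Hone$ be the $\mathcal{C}$-span of $1$ and all the $e_{\bk}$, and $\Hzero$
that of $1$ and the $e_{\bk}$ with $k_{1}\neq 1$.
The $\mathcal{C}$-linear map $Z_{q}:\Hzero\to\mathbb{C}$ is given by
$Z_{q}(1)=1$ and $Z_{q}(e_{\bk})=\zeta_{q}(\bk)$.
The elements $e_{\overline{1}},e_{2},e_{3},\ldots$ have the same span as
$ab,a^{2}b,a^{3}b,\ldots$, and $e_{1}-e_{\overline{1}}=\hbar b$.
Therefore
\begin{align}
\Hone=\mathcal{C}+\mathfrak{H}b,\qquad \Hzero=\mathcal{C}+a\mathfrak{H}b.
\label{eq:H0}
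\end{align}
We also put
\begin{align*}
z=a+e_{1}=a(b+1)+\hbar b,\qquad\text{so that}\qquad z+\hbar=(a+\hbar)(b+1).
\end{align*}

\subsection{The operator $V$}\label{subsec:V}

Assume for the moment that $0<q<1$, and let $R=\mathbb{C}[[t]]$.
We write $t$ also for multiplication by $t$, and define $(Tf)(t)=f(qt)$.
Thus $Tt=qtT$.
We use the action of the letters from \cite[Section 2.2]{T}, in the form
\begin{align*}
a=\hbar\,T(1-T)^{-1}:tR\to tR,\qquad b=t(1-t)^{-1}:R\to tR.
\end{align*}
Then $\mathfrak{H}$ acts on $tR$, and $\Hone$ acts on all of $R$ by
\eqref{eq:H0}.
For $m\ge 1$ the operators $a$ and $a+\hbar$ multiply $t^{m}$ by $q^{m}/[m]$
and $1/[m]$, respectively. Hence
\begin{align}
e_{k}(t^{l})=\sum_{m>l}F_{k}(m)\,t^{m}\qquad
(k\in\widehat{\mathbb{N}},\ l\ge 0).
\label{eq:e-action}
\end{align}
Call $f\in R$ \textit{summable} if its coefficients are absolutely summable,
and let $S(f)$ be their sum.
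By \eqref{eq:e-action}, for $w\in\Hzero$ the image $w\one$ of the constant
series $\one$ is summable and
\begin{align}
Z_{q}(w)=S(w\one).
\label{eq:Z=S}
\end{align}

Now define $V=t+(1-t)T$, that is,
\begin{align}
V(t^{m})=q^{m}t^{m}+(1-q^{m})t^{m+1}\qquad(m\ge 0).
\label{eq:V}
\end{align}
We have $V\one=\one$, and the matrix of $V$ is \textit{stochastic}: its entries
are non-negative and each column has sum one.
The same is then true of every power of $V$.

On $tR$ we have $a+\hbar=\hbar(1-T)^{-1}$ and $b+1=(1-t)^{-1}$.
Since $1-V=(1-t)(1-T)$, it follows that
\begin{align}
z+\hbar=\hbar(1-V)^{-1},\qquad z=\hbar V(1-V)^{-1}\qquad\text{on $tR$},
\label{eq:z-V}
\end{align}
and that
\begin{align}
T(z+\hbar)=a(b+1)\quad\text{on $tR$},\qquad
(z+\hbar)\,t=e_{1}\quad\text{on $R$}.
\label{eq:z-ends}
\end{align}

Every operator below preserves the ideals $t^{N}R$ $(N\ge 1)$, and so is a lower
triangular matrix.
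Infinite sums of operators are taken entrywise.
They may be multiplied term by term by such matrices, because each entry of a
product is a finite sum.

\section{Derivation relations}\label{sec:derivation}

\subsection{An algebraic formula}

We write $[A,B]=AB-BA$.

\begin{lem}\label{lem:key}
Set $U=qV+(1-q)t$. Then $Vt=tU$, and for $k\ge 1$ we have
\begin{align}
U^{k}&=q^{k}V^{k}+(1-q^{k})V^{k-1}t,
\label{eq:Uk}\\
q^{k}[V^{k},t]&=-(1-q^{k})(1-t)\,TV^{k-1}t.
\label{eq:Vk}
\end{align}
\end{lem}

\begin{proof}
Since $U=t+q(1-t)T$, the relation $Tt=qtT$ gives $Vt=tU$.
For $k=1$, \eqref{eq:Uk} is the definition of $U$. If it holds for $k$, then
\begin{align*}
U^{k+1}=q^{k}V^{k}U+(1-q^{k})V^{k}t=q^{k+1}V^{k+1}+(1-q^{k+1})V^{k}t.
\end{align*}
This proves \eqref{eq:Uk}.
Hence $V^{k}t=tU^{k}=q^{k}tV^{k}+(1-q^{k})tV^{k-1}t$, which can be rewritten as
$q^{k}[V^{k},t]=-(1-q^{k})(V-t)V^{k-1}t$.
This is \eqref{eq:Vk}.
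\end{proof}

\subsection{Derivations as commutators}

\begin{defn}[{\cite[Definition 3.8]{T}}]
For $n\ge 1$, let $\partial_{n}$ be the $\mathcal{C}$-linear derivation of
$\mathfrak{H}$ with
\begin{align*}
\partial_{n}(a)=\frac{(-1)^{n}}{n}\,az^{n-1}e_{1},\qquad
\partial_{n}(b)=\frac{(-1)^{n-1}}{n}\,a(b+1)z^{n-1}b.
\end{align*}
\end{defn}

In \cite{T} the factor $(b+1)z^{n-1}$ is first written as
$\{(b+1)a+\hbar b\}^{n-1}(b+1)$.
The two agree because $\{(b+1)a+\hbar b\}(b+1)=(b+1)z$.
Both $\partial_{n}(a)$ and $\partial_{n}(b)$ lie in $a\mathfrak{H}b$, so
$\partial_{n}$ preserves $\Hzero$ by \eqref{eq:H0}.

For $0<q<1$ we set
\begin{align}
G_{n}=\hbar^{n}\sum_{k\ge n}\binom{k-1}{n-1}\frac{q^{k}}{1-q^{k}}\,V^{k}.
\label{eq:G}
\end{align}
The coefficients of the $V^{k}$ are positive and have a finite sum, which we
denote by $\gamma_{n}$.
Hence the series converges, and $G_{n}/\gamma_{n}$ is a stochastic matrix which
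fixes $\one$.

\begin{prop}\label{prop:inner}
For $n\ge 1$ and $w\in\Hone$ we have
\begin{align*}
\partial_{n}(w)=\frac{(-1)^{n}}{n}\,[G_{n},w]
\end{align*}
as operators on $R$.
\end{prop}

\begin{proof}
On $tR/t^{N}R$ the eigenvalues $q,\ldots,q^{N-1}$ of $V$ lie in $(0,1)$.
So the binomial series and \eqref{eq:z-V} give, on $tR$,
\begin{align*}
H:=\hbar^{n}\sum_{k\ge n}\binom{k-1}{n-1}V^{k-1}
=\hbar^{n}V^{n-1}(1-V)^{-n}=z^{n-1}(z+\hbar).
\end{align*}
Summing \eqref{eq:Vk} over $k$, we get $[G_{n},t]=-(1-t)THt$ on $R$.
Since $b+1=(1-t)^{-1}$, this and \eqref{eq:z-ends} show that, on $R$,
\begin{align*}
[G_{n},b]=(1-t)^{-1}[G_{n},t](1-t)^{-1}=-THb=-a(b+1)z^{n-1}b.
\end{align*}
On $tR$ the operator $G_{n}$ commutes with $(a+\hbar)(b+1)=\hbar(1-V)^{-1}$.
Therefore, on $tR$,
\begin{align*}
[G_{n},a]=-(a+\hbar)[G_{n},b](1-t)=(a+\hbar)THt=aHt=az^{n-1}e_{1}.
\end{align*}
Thus the formula holds for both letters.
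In a word ending with $b$, the letter $a$ is applied only to elements of $tR$.
The Leibniz rule now gives the formula for every such word, and it is trivial
for $w=1$.
\end{proof}

\subsection{Derivation relations for multiple harmonic $q$-series}

\begin{thm}[{Takeyama \cite[Theorem 3.13]{T}}]\label{thm:derivation}
Let $q\in\mathbb{C}$ with $|q|<1$.
Then $Z_{q}(\partial_{n}(w))=0$ for all $n\ge 1$ and $w\in\Hzero$.
\end{thm}

\begin{proof}
The left hand side is holomorphic in $|q|<1$, so we may assume that $0<q<1$.
As $G_{n}/\gamma_{n}$ is stochastic, we have $S(G_{n}f)=\gamma_{n}S(f)$ for every
summable $f$, the double series being absolutely convergent.
We also have $G_{n}\one=\gamma_{n}\one$.
By \eqref{eq:Z=S} and Proposition \ref{prop:inner},
\begin{align*}
(-1)^{n}n\,Z_{q}(\partial_{n}(w))
&=S(G_{n}w\one)-S(wG_{n}\one)\\
&=\gamma_{n}S(w\one)-\gamma_{n}S(w\one)=0.\qedhere
\end{align*}
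\end{proof}

As observed in \cite{T}, the theorem contains Bradley's result.
Let $\iota:\mathbb{Q}\langle x,y\rangle\to\mathfrak{H}$ be the algebra
homomorphism with $\iota(x)=a$ and $\iota(y)=e_{1}$.
Then $Z_{q}\iota$ is the evaluation map of the Bradley--Zhao model.

\begin{cor}[Bradley \cite{Bradley}]
We have $Z_{q}(\iota(\tilde{\partial}_{n}(w)))=0$ for $n\ge 1$ and
$w\in x\,\mathbb{Q}\langle x,y\rangle\,y$.
\end{cor}

\begin{proof}
From $e_{1}(b+1)=(z+\hbar)b$ and $(a+\hbar)a(b+1)=a(z+\hbar)$ we get
$\partial_{n}(z)=\partial_{n}(a)(b+1)+(a+\hbar)\partial_{n}(b)=0$.
Hence $\partial_{n}(e_{1})=-\partial_{n}(a)$, and comparison with \eqref{eq:IKZ}
gives $\iota\tilde{\partial}_{n}=(-1)^{n}n\,\partial_{n}\iota$.
\end{proof}

\begin{rem}
In terms of Jackson's $q$-derivative $D_{q}$ we have $V=1-\hbar\,t(1-t)D_{q}$.
So $V$ is a discrete version of the flow of M\"obius transformations fixing
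$0$ and $1$, which explains why it respects both ends of an iterated integral.
For an earlier use of a M\"obius transformation in the study of Ohno's relation,
through Landen's formula, see Okuda and Ueno \cite{OU}.
The matrix \eqref{eq:V} is itself known in probability.
It describes the pure birth process behind the $q$-series studied by Andrews,
Crippa and Simon \cite{ACS}.
\end{rem}

\section{Ohno-type relations}\label{sec:Ohno}

\subsection{Finite multiple harmonic $q$-series at a root of unity}

From now on $n\ge 2$ and $q=\zeta_{n}$ is a primitive $n$-th root of unity.
For a non-empty tuple $\bk=(k_{1},\ldots,k_{r})$ of positive integers, the sum
introduced in \cite{BTT} is
\begin{align*}
z_{n}(\bk;\zeta_{n})=\sum_{n>m_{1}>\cdots>m_{r}\ge 1}
F_{k_{1}}(m_{1})\cdots F_{k_{r}}(m_{r}).
\end{align*}

We now take $R=\mathbb{C}[t]/(t^{n})$, and let $S(f)$ be the sum of the
coefficients of $1,t,\ldots,t^{n-1}$ in $f$.
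The operator $1-T$ is invertible on $tR$, because $q^{m}\neq 1$ for $0<m<n$.
So $a,b,V$ and $U$ are defined as before.
The identities \eqref{eq:e-action} (with $m<n$),
\eqref{eq:V}--\eqref{eq:z-ends} and Lemma \ref{lem:key} remain true with the
same proofs.
In particular
\begin{align*}
z_{n}(\bk;\zeta_{n})=S(e_{\bk}\one).
\end{align*}
This time it is $U$ that preserves $S$.
Indeed $U(t^{m})=q^{m+1}t^{m}+(1-q^{m+1})t^{m+1}$, and for $m=n-1$ the term lost
by the truncation has coefficient $1-q^{n}=0$. Thus
\begin{align}
SU=S.
\label{eq:SU}
\end{align}

\subsection{An intertwining operator}

We extend the scalars to $\mathbb{C}[[X]]$.
By Lagrange interpolation, choose a polynomial $p(v)$ with coefficients in
$\mathbb{C}[X]$ such that
\begin{align}
p(q^{j})=\prod_{i=1}^{j-1}\left(1-\frac{q^{i}}{[i]}X\right)\qquad(1\le j\le n),
\label{eq:p}
\end{align}
and set $P=p(U)$.
Products of this shape also occur in the connectors of \cite{SY1,SY2}, and
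(i) and (ii) below play the role of the transport relations there.

\begin{prop}\label{prop:P}
The operator $P$ has the following properties.
\begin{enumerate}
\item[(i)] $Pa=(1-Xe_{1})^{-1}aP$ on $tR$.
\item[(ii)] $P(1-Xa)^{-1}e_{1}=e_{1}P$ on $R$.
\item[(iii)] $P\one=(1-Xe_{1})^{-1}\one$.
\item[(iv)] $SP=c(X)S$, where
$c(X)=\sum_{l\ge 0}\frac{1}{n}\binom{n}{l+1}\hbar^{l}X^{l}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $Q=p(qV)$.
On $tR$ the operator $V$ is diagonalizable, with the distinct eigenvalues
$q^{j}$ $(0<j<n)$.
By \eqref{eq:z-V}, $z$ acts on the corresponding eigenvectors as $q^{j}/[j]$.
Hence \eqref{eq:p} gives
\begin{align}
Q=(1-Xz)\,p(V)\qquad\text{on $tR$}.
\label{eq:Q}
\end{align}
From $Vt=tU$ and $e_{1}=(z+\hbar)t$ we get $p(V)e_{1}=e_{1}P$.
Applying \eqref{eq:Uk} to each monomial of $p$, and then using \eqref{eq:Q} and
$V^{-1}z=z+\hbar$, we find
\begin{align*}
P-Q=V^{-1}\bigl(p(V)-Q\bigr)t=Xp(V)(z+\hbar)t=Xe_{1}P.
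\end{align*}
Thus, on $R$,
\begin{align}
Q=(1-Xe_{1})P,\qquad Qe_{1}=(1-Xz)e_{1}P.
\label{eq:QP}
\end{align}
On $tR$ the operator $Q$ commutes with $z=a+e_{1}$, and so
\begin{align*}
Qa=zQ-Qe_{1}=z(1-Xe_{1})P-(1-Xz)e_{1}P=aP.
\end{align*}
In view of \eqref{eq:QP} this is (i).
It also gives $Q(1-Xa)=(1-Xz)P$ on $tR$.
Hence $P(1-Xa)^{-1}e_{1}=(1-Xz)^{-1}Qe_{1}=e_{1}P$, which is (ii).
Property (iii) follows from \eqref{eq:QP} and $Q\one=p(q)\one=\one$.
Finally, $SP=p(1)S$ by \eqref{eq:SU}.
As in \cite{T}, the factorization
$\prod_{i=1}^{n-1}(1-q^{i}s)=(1-s^{n})/(1-s)$ evaluates the product:
\begin{align*}
p(1)=p(q^{n})=\prod_{i=1}^{n-1}\frac{1-q^{i}(1+\hbar X)}{1-q^{i}}
=\frac{(1+\hbar X)^{n}-1}{n\hbar X}=c(X).
\end{align*}
This proves (iv).
\end{proof}

\subsection{Ohno-type relations}

To a non-empty tuple $\bk=(k_{1},\ldots,k_{r})$ of positive integers we attach
the word
\begin{align*}
u_{\bk}(x,y)=x^{k_{1}-1}y\cdots x^{k_{r-1}-1}y\,x^{k_{r}-1},
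\end{align*}
so that $e_{\bk}=u_{\bk}(a,e_{1})e_{1}$.
The \textit{Hoffman dual} $\bk^{\vee}$ is determined by
$u_{\bk^{\vee}}(x,y)=u_{\bk}(y,x)$.
We write $\wt(\be)$ for the sum of the entries of a tuple $\be$.

The next theorem is \cite[Theorem 4.3]{T}, where it is stated under the
assumption $n\ge r+m+1$.

\begin{thm}
Let $\bk$ be a tuple of $r\ge 1$ positive integers, and let $s$ be the length of
$\bk^{\vee}$.
For all $m\ge 0$ and $n\ge 2$ we have
\begin{align*}
&\sum_{\substack{\be\in(\mathbb{Z}_{\ge 0})^{s}\\ \wt(\be)=m}}
z_{n}((\bk^{\vee}+\be)^{\vee};\zeta_{n})\\
&\qquad=\sum_{l=0}^{m}\frac{1}{n}\binom{n}{m-l+1}(1-\zeta_{n})^{m-l}
\sum_{\substack{\be'\in(\mathbb{Z}_{\ge 0})^{r}\\ \wt(\be')=l}}
z_{n}(\bk+\be';\zeta_{n}).
\end{align*}
\end{thm}

\begin{proof}
Summing geometric series, we have
\begin{align*}
\sum_{\be'}X^{\wt(\be')}u_{\bk+\be'}(x,y)
&=u_{\bk}\bigl(x,(1-Xx)^{-1}y\bigr)(1-Xx)^{-1},\\
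\sum_{\be}X^{\wt(\be)}u_{(\bk^{\vee}+\be)^{\vee}}(x,y)
&=u_{\bk}\bigl((1-Xy)^{-1}x,y\bigr)(1-Xy)^{-1}.
\end{align*}
The second formula is the first one for $\bk^{\vee}$, with $x$ and $y$
interchanged.
We substitute $(x,y)=(a,e_{1})$ and apply these operators to $e_{1}\one$.
Moving $P$ to the right by Proposition \ref{prop:P} (i) and (ii), and then using
(iii), we obtain
\begin{align*}
P\sum_{\be'}X^{\wt(\be')}e_{\bk+\be'}\one
&=P\,u_{\bk}\bigl(a,(1-Xa)^{-1}e_{1}\bigr)(1-Xa)^{-1}e_{1}\one\\
&=u_{\bk}\bigl((1-Xe_{1})^{-1}a,e_{1}\bigr)\,e_{1}(1-Xe_{1})^{-1}\one\\
&=\sum_{\be}X^{\wt(\be)}e_{(\bk^{\vee}+\be)^{\vee}}\one.
\end{align*}
Now apply $S$, use (iv), and compare the coefficients of $X^{m}$.
\end{proof}

\end{document}
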